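\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}\newcommand{\cW}{\mathcal W}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\D}{\mathbb D}
\newcommand{\fc}{\mathfrak c}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\ind}{ind}

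\title{Relative torsion with coefficients in a Banach algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} Burghelea, Friedlander and Kappeler computed the relative torsion of a closed manifold with coefficients in a finite von Neumann algebra. We define and compute it for an arbitrary unital Banach algebra $\cA$ with an arbitrary continuous trace. The algebra need not have an involution, the trace need not be positive, and the manifold may have a boundary, near which the data are products.

\medskip
\noindent{\bf Theorem} {\em For every flat bundle of finitely generated projective $\cA$-modules with fibre $\cW$,
\[
\log\cR^2=\int_M\theta\wedge\psi+\tfrac12\,\chi(\partial M)\dim\cW\,\log2
\qquad\text{in }\ \C/2\pi i\,\tr K_0(\cA),
\]
where $\theta\wedge\psi$ is the density of Bismut and Zhang.}

\medskip
\noindent As an application we obtain a Cheeger--M\"uller theorem for Lott's delocalized torsion at infinite conjugacy classes, under a decay hypothesis on the heat operator.

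\bigskip
\noindent{\bf Table of contents}

\smallskip
\noindent 0. Introduction and statements of the results\\
1. Operators and complexes\\
2. Relative torsion\\
3. Anomalies for the relative torsion\\
4. Proofs of the theorems

\setcounter{section}{-1}
\section{Introduction and statements of the results}

The relative torsion $\cR$ of Carey, Mathai and Mishchenko [CMM] is the torsion of the mapping cone of the de Rham map. It takes the place of the quotient $T_{an}/T_{Reid}$, and it exists even when the two torsions do not. For a closed manifold $M$ and a representation $\rho$ of $\pi_1(M)$ on a Hilbert module of finite type over a finite von Neumann algebra, Burghelea, Friedlander and Kappeler [BFK1] proved that $\log\cR$ is local and computed it up to a term $F(\rho)\chi(M)$. In [BFK2] they removed this term. Thus $\log\cR$ is given by the formula that Bismut and Zhang [BZ] had found in finite dimensions; see also [Zh], [BCFM].

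Several extensions are known. Manifolds with boundary are treated in [BM] in finite dimensions and in [BFK3] for unitary representations of determinant class. Wa{\ss}ermann [Wa] treats coverings of odd-dimensional manifolds, assuming determinant class and a metric that is unimodular on the boundary. For finite-dimensional coefficients there are complex-valued versions [BH], [SZ], [CM] and a version for superconnections [Mi].

The infinite-dimensional results rely on a positive trace and the spectral theorem. This excludes the traces $\tr_\fc(\sum a_\gamma\gamma)=\sum_{\gamma\in\fc}a_\gamma$ attached to infinite conjugacy classes $\fc$ of a group, which define Lott's delocalized torsion [Lo]. A Cheeger--M\"uller theorem for finite classes is due to Su [Su]. Hochs and Saratchandran [HS] studied infinite classes and asked when such a theorem holds for them. Here we dispense with positivity and with the spectral theorem.

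\medskip
\noindent{\em The manifold.} Let $M$ be a compact $n$-manifold and $\tau=(h,g')$ a generalized triangulation as in [BFK3]. So $h:M\to[a,b]$ is a Morse function with regular values $a$ and $b$. The boundary is the union of $\partial_-M=h^{-1}(a)$ and $\partial_+M=h^{-1}(b)$, either of which may be empty. The vector field $X=\operatorname{grad}_{g'}h$ is Morse--Smale and has the standard form near the set $Cr(h)$ of critical points. Stable and unstable manifolds refer to $-X$. The flow lines and the function $h$ give a collar of each regular level set $Y$. A Riemannian metric $g$ is {\em product-like} near $Y$ if it equals $dh^2+g_Y$ there. We assume this near $\partial M$.

Pull back the Mathai--Quillen Thom form [MQ] of $(TM,g)$ by $(s,x)\mapsto sX(x)$. Write the result as $\beta_s+ds\wedge\alpha_s$, and put $\psi=-\int_0^\infty\alpha_s\,ds$. This is the integrable form $X^*\Psi(TM,g)$ of [BZ, Chapter III]. It depends locally on $g$ and on the direction of $X$. In the interior it satisfies $d\psi=e(M,g)-\sum_x(-1)^{\ind x}\delta_x$, where $e$ is the Euler form. On a product collar the Thom form is a product, so $\psi$ restricts to $\mp\frac12e(\partial_\pm M)$ on $\partial_\pm M$. Put $\hat e=e(M,g)+\frac12e(\partial_+M)-\frac12e(\partial_-M)$, a measure on $M$. By Stokes' theorem, every smooth function $v$ satisfies
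\begin{equation}\label{stokes}
\int_Mdv\wedge\psi=-\int_Mv\,\hat e+\sum_{x\in Cr(h)}(-1)^{\ind x}v(x).
\end{equation}

\noindent{\em The coefficients.} Let $\cA$ be a unital complex Banach algebra and $\tr\ne0$ a continuous linear functional with $\tr(xy)=\tr(yx)$. Let $\cW$ be a finitely generated projective right module, and put $\dim\cW=\tr(\mathrm{id}_\cW)\in\C$. A {\em system} is a smooth bundle $\cE\to M$ with fibre $\cW$, together with two flat $\cA$-linear connections $\nabla$ and $\nabla'$. Put
\[
\omega=\nabla'-\nabla,\qquad\theta=\tr\omega .
\]
The system is product-like near a level set if $\omega(X)=0$ there. Flatness then makes $\omega$ constant along the collar. We assume this near $\partial M$. If $\cE$ has a Hermitian structure $\mu$, one takes for $\nabla'$ the adjoint of $\nabla$. One can also take $\nabla'=\nabla$ as in [CM], or the transpose of $\nabla$ for a bilinear form as in [BH].

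\medskip
\noindent{\em The determinant.} Let $\D$ be the quotient of $GL_\infty(\cA)$ by the subgroup of end points of piecewise smooth paths $U_s$ with $U_0=1$ and $\int\tr(U_s^{-1}dU_s)=0$. This subgroup contains the elementary matrices, so $\D$ is abelian. We write it additively. By de la Harpe and Skandalis [HSk] there is an exact sequence
\[
0\to\C/\Lambda\to\D\to K_1^{top}(\cA)\to0,\qquad\Lambda=2\pi i\,\tr K_0(\cA).
\]
In subsection 2.1 we attach to every system an element $\log\cR^2\in\D$. No hypothesis on the spectrum or on the cohomology is needed.

\begin{theorem}\label{main}
The element $\log\cR^2$ lies in $\C/\Lambda$, and
\begin{equation}\label{formula}
\log\cR^2=\int_M\theta\wedge\psi+\tfrac12\,\chi(\partial M)\dim\cW\,\log2 .
\end{equation}
\end{theorem}

The ambiguity $\Lambda$ disappears in the Hermitian case.

\begin{theorem}\label{herm}
Let $\cE$ be a Hermitian system over an inverse closed Banach $*$-subalgebra of a $C^*$-algebra or, more generally, over a sequence as in Definition \ref{seq}. Let $\tr$ be any continuous trace. Then the Laplacians $\Delta_q$ of the mapping cone have zeta-regularized determinants, and \eqref{formula} holds in $\C$ for
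\[
\log\cR_\zeta^2=\sum_q(-1)^{q+1}q\log\det\Delta_q .
\]
For a finite von Neumann algebra and a closed manifold, $\cR_\zeta$ is the relative torsion of {\rm[BFK1]}.
\end{theorem}

This contains the main theorems of [BFK1] and [BFK2], where the form called $\theta$ is $-\frac12$ times ours and the vector field is $-X$. For manifolds with boundary it needs no assumption on the dimension, on unimodularity or on determinant class.

Now let $\tilde M\to M$ be a connected Galois covering of a closed manifold, with group $\Gamma$. Let $F\to M$ be a flat complex vector bundle of finite rank with any Hermitian metric. Let $\fc\ne\{1\}$ be a conjugacy class. With $\cA=\ell^1\Gamma$ and $\tr=\tr_\fc$ we have $\theta=0$ and $\dim\cW=0$. So Theorem \ref{main} says that the {\em delocalized relative torsion is trivial, for every group and every class}. (For a class of elements of infinite order, $\Lambda=0$ follows from the $\ell^1$-Bass conjecture, a proof of which is announced in [Op]. We do not use this.)

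To compare the two torsions separately one needs convergence for large time. Let $\Delta^{an}$ and $\Delta^{comb}$ be the Laplacians on the $F$-valued $L^2$-forms and $\ell^2$-cochains of $\tilde M$. For a $\Gamma$-invariant smoothing operator $K$ and a fundamental domain $\mathcal F$, put
\[
K_\gamma=\Tr(1_{\mathcal F}\gamma^{-1}K1_{\mathcal F}),\qquad\Tr_\Gamma K=K_1,\qquad\Tr_\fc K=\sum_{\gamma\in\fc}K_\gamma .
\]
Following [Lo], define
\[
\log T^\bullet_\fc=\frac12\int_0^\infty\sum_q(-1)^qq\,\Tr_\fc\,e^{-t\Delta_q^\bullet}\,\frac{dt}t,\qquad\bullet=an,\ comb .
\]
Let $v_\fc(R)$ be the number of elements of $\fc$ of word length at most $R$.

\begin{theorem}\label{deloc}
Both integrals converge, and $\log T_\fc^{an}=\log T_\fc^{comb}$, in each of the following cases:
\begin{itemize}
\item[(i)] $\Delta^{an}$ is invertible and $\Gamma$ is word hyperbolic;
\item[(ii)] $\Delta^{an}$ is invertible and $v_\fc$ grows subexponentially;
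\item[(iii)] $v_\fc(R)=O(R^\nu)$ and $\Tr_\Gamma e^{-t\Delta^{an}}=O(t^{-\alpha})$ as $t\to\infty$, with $\alpha>\nu/2$.
\end{itemize}
\end{theorem}

The bundle $F$ need not be unimodular, and (iii) requires no spectral gap. We do not know whether the equality holds whenever both integrals converge. We also leave aside actions with fixed points and boundaries that are not product-like.

\medskip
The proof of Theorem \ref{main} does not use the Witten deformation. We cut $M$ along regular levels of $h$, and then exchange each handle with a handle carrying the trivial system. Both operations are realized by smooth families of complexes over a compact parameter interval, and the variation of the torsion along these families is local. The theorem is thereby reduced to the classical one for the trivial line bundle.

Several ingredients are borrowed. Reduction to handles goes back to Cheeger [Ch] and M\"uller [M\"u]. The family used for cutting is Vishik's moving boundary condition [Vi], gauged to a fixed space as by Br\"uning and Lesch [BL], [Le]. An excision argument for higher torsion appears in [PY]. The torsion of a complex with two differentials is that of Cappell and Miller [CM], who define it by spectral projections. These are not available over a Banach algebra, and section 1 supplies a replacement.

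Section 1 defines the torsion and computes its variation. Section 2 introduces the relative torsion and compares it with the earlier definitions. Section 3 describes its dependence on $\nabla'$ and $g$. Section 4 proves the three theorems.

\section{Operators and complexes}

All operators are $\cA$-linear. We write $[\ ,\ ]$ for the graded commutator, $N$ for the degree operator, and $\Str=\sum(-1)^q\Tr_q$ for the supertrace. A dot denotes the derivative with respect to a parameter $u$.

\subsection{Operators}

Let $\Omega$ be the module of smooth $\cE$-valued forms whose even extension across $\partial_+M$ and odd extension across $\partial_-M$ are smooth. These are the absolute and relative boundary conditions, imposed to all orders. Let $\Omega^\sharp$ be the corresponding module for $\cE^\sharp=\operatorname{Hom}_\cA(\cE,\cA)$. The metric $g$ gives an $\cA$-valued pairing of $\Omega^\sharp$ with $\Omega$.

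We work with graded modules $\cG=\Omega\oplus C$ and their duals $\cG^\sharp=\Omega^\sharp\oplus C^\sharp$, where $C$ is finitely generated projective. Double $M$ twice, embed the bundle in a trivial one and expand in eigenfunctions. This exhibits $\cG$ and $\cG^\sharp$ as direct summands of the modules of rapidly decreasing columns and rows over $\cA$.

Let $\cB$ be the algebra of continuous operators $B$ on $\cG$ having a continuous transpose $B^t$ on $\cG^\sharp$. The operators with smooth kernel, that is, the rapidly decreasing matrices, form an ideal $\cS\subset\cB$. An operator $V$ with distribution kernel is a polynomially bounded matrix. For $K\in\cS$ the number $\Tr(VK)=\sum\tr(V_{ij}K_{ji})$ is defined. It is invariant under cyclic permutation of $V$, $K$ and further factors from $\cB$, because finite matrices are dense in $\cS$.

The invertible elements of $1+\cS$ form an open set on which inversion is smooth. To see this, invert among $\ell^1$ matrices and use $(1+K)^{-1}=1-K+K(1+K)^{-1}K$. Join an invertible $U\in1+\cS$ by a segment to a nearby truncation $U_0\in GL_\infty(\cA)$, and put
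\[
\log\det U=[U_0]+\int_{U_0}^U\Tr(U^{-1}dU)\in\D .
\]
The form $\Tr(U^{-1}dU)$ is closed, so the choice of $U_0$ does not matter. The following rules pass from finite matrices to $1+\cS$ by truncation:
\begin{itemize}
\item $\log\det$ is additive on products and direct sums;
\item its change along a path is $\int\Tr(U^{-1}dU)$;
\item $\log\det(1+KB)=\log\det(1+BK)$ for $K\in\cS$ and $B\in\cB$.
\end{itemize}
In particular $\log\det$ is invariant under conjugation and independent of the embedding of $\cG$.

An operator is of {\em Laplace type} if it has the form $\Delta=(\Delta_\Omega\oplus0)+K$, where $K\in\cS$ and $\Delta_\Omega$ is a differential operator with principal symbol $|\xi|^2$ that is compatible with the boundary reflections. In section 4 we shall regard two isometric open sets as a single set carrying $\cE\otimes\C^2$. We allow $\Delta_\Omega$ to contain lower order terms, with compact support in that set, which mix the two summands.

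The construction of the heat kernel from local parametrices and a Volterra series [BGV, Chapter 2] uses only scalar Gaussian bounds and submultiplicativity of norms. It therefore applies here. Together with Duhamel's formula it gives the following facts.
\begin{itemize}
\item[(H1)] The operators $e^{-t\Delta}\in\cS$ form a strongly continuous semigroup on $\cG$ and on $\cG^\sharp$, depending smoothly on parameters. For some $c\in\R$ they are $O(e^{-ct})$ in $\cS$ as $t\to\infty$.
\item[(H2)] $e^{-t\Delta}-(e^{-t\Delta_\Omega}\oplus1)=O(t)$ in $\cS$ as $t\to0$.
\item[(H3)] Up to $O(t^\infty)$ in the $C^\infty$ topology, the kernel of $e^{-t\Delta_\Omega}$ is determined locally, and near the boundary it is given by the method of images. For a bundle map $V$, the function $\Str(Ve^{-t\Delta_\Omega})$ has an expansion in powers of $t^{1/2}$ with local coefficients.
\end{itemize}
The expansions in (H2) and (H3) may be differentiated with respect to parameters.

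We use the Hille--Phillips calculus. Let $\varphi$ be holomorphic and polynomially bounded on a half plane $\operatorname{Re}z>c'$ with $c'<c$. For large $m$, the function $(z-c'+1)^{-m}\varphi(z)$ is the Laplace transform of a continuous function $\varrho$. Put
\[
\varphi(\Delta)=(\Delta-c'+1)^m\int_0^\infty\varrho(s)e^{-s\Delta}\,ds .
\]
This is a homomorphism into $\cB$. Call $\varphi$ {\em smoothing} if $e^{\epsilon z}\varphi$ is still polynomially bounded for some $\epsilon>0$; then $\varphi(\Delta)\in\cS$. For smoothing $\chi$, Duhamel's formula and cyclicity give
\begin{equation}\label{duh}
\Tr_q\big(\partial_u[\varphi(\Delta)]\,\chi(\Delta)\big)=\Tr_q\big(\dot\Delta\,(\varphi'\chi)(\Delta)\big),\qquad
\partial_u\Tr_q\chi(\Delta)=\Tr_q\big(\dot\Delta\,\chi'(\Delta)\big).
\end{equation}

\subsection{Complexes}

We begin with operators $P,Q\in\cB$ of degrees $1$ and $-1$ such that
\[
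P^2=Q^2=0,\qquad L:=[P,Q]\in1+\cS .
\]
Assume that $(\cG,P)$ and $(\cG^\sharp,Q^t)$ are acyclic in the algebraic sense.

\begin{lemma}\label{contr}
There is $\kappa\in Q+\cS$ of degree $-1$ with $[P,\kappa]=1$ and $\kappa^2=0$. Any two such operators are joined by a smooth path of them. In a smooth family, $\kappa$ can locally be chosen smoothly.
\end{lemma}

\begin{proof}
We use descending induction on the degree. Suppose $\kappa$ is defined on $\cG^{q+1}$, that $P\kappa$ is a projection onto $\ker P$ there, and that $\kappa P\kappa=\kappa$. Then $p=1-\kappa P$ projects $\cG^q$ onto $\ker P$, and $PQp=p+p(L-1)p$.

Write $L-1=K_0+K_1$, where $K_0$ factors through a free module of finite rank and $K_1$ is so small that $1+pK_1p$ is invertible. By acyclicity $pK_0p=Pk_0$ for some $k_0=k_0p\in\cS$. On $\cG^q$ put
\[
\kappa=(Qp-k_0)(1+pK_1p)^{-1}.
\]
Then $P\kappa=p$ and $\kappa=\kappa p$, and $\kappa\equiv Qp\equiv Q$ modulo $\cS$. Since $p\kappa=0$ on $\cG^{q+1}$, we also get $\kappa^2=0$.

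If $\kappa_1\in Q+\cS$ satisfies only $[P,\kappa_1]=1$, then $\kappa_1P\kappa_1$ has all the required properties. It equals $\kappa_1$ when $\kappa_1^2=0$. Applying this to a linear interpolation gives the path. For a family near $u_0$, apply it to $\kappa_2[P_u,\kappa_2]^{-1}$, where $\kappa_2=Q_u+\kappa-Q_{u_0}$.
\end{proof}

By transposition there is $\kappa'\in P+\cS$ with $[Q,\kappa']=1$ and $\kappa'^2=0$. Write $\kappa=Q+k$ and $\kappa'=P+k'$, so that $[P,k]=[Q,k']=1-L$. The operators $U=P+\kappa$ and $U'=Q+\kappa'$ are odd involutions, and $U'U\in1+\cS$. Define
\[
\ell(P,Q)=\log\det\big(U'U|_{\cG^{even}}\big)\in\D .
\]

\begin{lemma}\label{var0}
In a smooth family,
\[
\partial_u\ell(P,Q)=-\Str(N\dot L)+\Str(k\dot P)-\Str(k'\dot Q).
\]
In particular $\ell(P,Q)$ does not depend on $\kappa$ and $\kappa'$.
\end{lemma}

\begin{proof}
Conjugating by $U$, we find that the derivative is $\Tr_{odd}(U'\dot U'+\dot UU)$. Only the part of degree zero contributes, and this part is
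\[
\dot L+(\dot Pk+\dot kP)+(k'\dot Q+Q\dot k').
\]
Put $l_q=\Tr_q\dot L$ and $c_q=\partial_u\Tr_q(kP)$. From $[P,k]=1-L$ we get $c_q+c_{q-1}=-l_q$. The numbers $\partial_u\Tr_q(Qk')$ satisfy the same recursion, so they also equal $c_q$. By cyclicity,
\[
\Tr_{odd}(\dot Pk+\dot kP)=\sum_{q\ odd}c_q+\Str(k\dot P),\qquad
\Tr_{odd}(k'\dot Q+Q\dot k')=\sum_{q\ odd}c_q-\Str(k'\dot Q).
\]
Finally the recursion gives $\sum_{q\ odd}(l_q+2c_q)=-\sum(-1)^qc_q=-\sum(-1)^qq\,l_q$.
\end{proof}

\begin{definition}
A {\em bicomplex} $(\cG,D,D')$ consists of operators $D,D'\in\cB$ of degrees $1$ and $-1$, with $D^2=D'^2=0$, such that $\Delta=[D,D']$ is of Laplace type. It is {\em acyclic} if $(\cG,D)$ and $(\cG^\sharp,D'^t)$ are acyclic.
\end{definition}

Let $\gamma_0$ be Euler's constant. For $t>0$ put
\[
f_t(z)=t\exp\Big(\gamma_0-\int_0^t(1-e^{-sz})\frac{ds}s\Big),\qquad L_t(z)=zf_t(z).
\]
The function $f_t$ is entire and has no zeros. The classical expansion of the exponential integral gives
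\[
L_t(z)=\exp\Big(-\int_t^\infty e^{-sz}\frac{ds}s\Big)\qquad(\operatorname{Re}z>0).
\]
On each right half plane the exponential integral is $O(|e^{-tz}|/|z|)$ for large $|z|$. Hence $f_t^{\pm1}$ are polynomially bounded there and $1-L_t$ is smoothing. Moreover
\begin{equation}\label{ft}
f_t'/f_t=(e^{-tz}-1)/z,\qquad L_t'=e^{-tz}f_t,\qquad\partial_tf_t=t^{-1}e^{-tz}f_t .
\end{equation}

For an acyclic bicomplex put $Q_t=D'f_t(\Delta)$. Then $[D,Q_t]=L_t(\Delta)$, and $Q_t=ED'E^{-1}$ with $E=f_t(\Delta)^{-N}$. So $\ell_t=\ell(D,Q_t)$ is defined.

\begin{prop}\label{var1}
(i) $\partial_t\ell_t=-t^{-1}\Str(Ne^{-t\Delta})$.

(ii) In a smooth family of acyclic bicomplexes,
\[
\partial_u\ell_t=\Str(k_t\dot D)-\Str(k_t'\dot D')
\]
for some $k_t,k_t'\in\cS$ with $[D,k_t]=[D',k_t']=e^{-t\Delta}$.
\end{prop}

\begin{proof}
We have $\dot Q_t=[\dot EE^{-1},Q_t]+E\dot D'E^{-1}$. Put $k''=E^{-1}k'E$, so that $[D',k'']=1-L$. Lemma \ref{var0} and cyclicity give
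\begin{equation}\label{mid}
\dot\ell_t=-\Str(N\dot L)+\Str\big(\dot EE^{-1}(1-L)\big)+\Str(k\dot D)-\Str(k''\dot D').
\end{equation}
If the parameter is $t$, then $\dot L=t^{-1}e^{-t\Delta}L$ and $\dot EE^{-1}=-t^{-1}Ne^{-t\Delta}$. This proves (i).

For (ii), by \eqref{duh} the first two terms of \eqref{mid} add up to $-\Str(N\dot\Delta\,\varphi(\Delta))$, where $\varphi=L_t'+(1-L_t)f_t'/f_t$. This function is smoothing, and \eqref{ft} gives $z\varphi=e^{-tz}-(1-L_t)$. For odd operators $x,y$, one of them in $\cS$, we have $\Str(N[x,y])=\deg(x)\Str(xy)$. Since $\dot\Delta=[\dot D,D']+[D,\dot D']$, it follows that
\[
-\Str(N\dot\Delta\,\varphi(\Delta))=\Str(D'\varphi(\Delta)\dot D)-\Str(D\varphi(\Delta)\dot D').
\]
Take $k_t=k+D'\varphi(\Delta)$ and $k_t'=k''+D\varphi(\Delta)$.
\end{proof}

\begin{definition}
The torsion of an acyclic bicomplex is $\log T^2=\ell_t+\zeta_t\in\D$, where
\[
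\zeta_t=\frac d{dz}\Big|_{z=0}\frac1{\Gamma(z)}\int_0^ts^{z-1}\Str(Ne^{-s\Delta})\,ds .
\]
\end{definition}

By Proposition \ref{var1}(i) this does not depend on $t$. It is additive on direct sums and invariant under isomorphisms.

\begin{prop}\label{var}
In a smooth family of acyclic bicomplexes, suppose that $\dot D=[V,D]$ and $\dot D'=[V',D']$, where $V$ and $V'$ have degree zero and distribution kernels. Suppose that $\Str((V'-V)e^{-t\Delta})$ is a finite linear combination of powers of $t$, up to $o(1)$, as $t\to0$. Then $\partial_u\log T^2$ is its constant term.
\end{prop}

\begin{proof}
By cyclicity $\Str(k_t[V,D])=-\Str(Ve^{-t\Delta})$, and similarly for $D'$. Hence
\[
\partial_u\log T^2=\Str((V'-V)e^{-t\Delta})+\dot\zeta_t\qquad\text{for all }t>0.
\]
Write $\Str(Ne^{-s\Delta})=\sum_{j\le0}a_js^{j/2}+O(s^{1/2})$. Then
\[
\dot\zeta_t=\sum_{j<0}\tfrac2j\,\dot a_jt^{j/2}+\dot a_0(\log t+\gamma_0)+o(1).
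\]
Comparing logarithmic terms gives $\dot a_0=0$. Comparing constant terms gives the claim.
\end{proof}

\begin{prop}\label{decay}
If $e^{-t\Delta}$ decays exponentially in $\cS$, the bicomplex is acyclic and $\log T^2$ is the class of the complex number
\[
\log T_\zeta^2:=\zeta_1+\int_1^\infty\Str(Ne^{-s\Delta})\frac{ds}s=\sum_q(-1)^{q+1}q\log\det\Delta_q .
\]
\end{prop}

\begin{proof}
The calculus now applies on a half plane $\operatorname{Re}z>c'$ with $c'>0$. So $\Delta$ and $L=L_t(\Delta)$ are invertible, and $L^{\pm1}\to1$ in $1+\cS$ as $t\to\infty$. Take $\kappa=Q_tL^{-1}$ and $\kappa'=DL^{-1}$. With $\Pi=D'D\Delta^{-1}$ we get $U'U=\Pi L+(1-\Pi)L^{-1}$, which tends to $1$. Now integrate Proposition \ref{var1}(i) over $[1,\infty)$.
\end{proof}

\section{Relative torsion}

\subsection{Definition}

Let $(C,\delta)$ be the Morse complex of $(\cE,\nabla)$, with $C^q=\bigoplus_{\ind x=q}\cE_x$. Integration over the unstable manifolds is a surjective cochain map $\Int:(\Omega,d)\to(C,\delta)$, and it induces an isomorphism in cohomology.

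The usual proof applies to our coefficients. The cochain property is Stokes' formula for scalar forms on the universal cover; see Laudenbach's appendix to [BZ], and [BFK3]. The five lemma reduces the second assertion to the case of one critical level. There it follows from the Poincar\'e lemma and the retraction of $M$ onto the union of $\partial_-M$ and the unstable discs.

Since $C$ is a bounded complex of projective modules, there is a cochain map $w:C\to\Omega$ such that $\Int\circ w$ is homotopic to the identity. We call $w$ an {\em inverse} of $\Int$. It is unique up to homotopy, and it can be chosen with $\Int\circ w=1$. Its mapping cone
\[
\cG^q=\Omega^q\oplus C^{q+1},\qquad D=\begin{pmatrix}d&w\\0&-\delta\end{pmatrix}
\]
is acyclic. Unlike $\Int$, the map $w$ has a smooth kernel.

Apply the same construction to $\cE^\sharp$ with the connection dual to $\nabla'$. This gives an inverse $w^\sharp$ and a differential $D^\sharp$ on $\cG^\sharp$. Put $D'=(D^\sharp)^t$. Its differential part is $d'=-\sum\iota_{e_i}\nabla'_{e_i}$. Hence $(\cG,D,D')$ is an acyclic bicomplex, with $\Delta_\Omega=[d,d']$.

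\begin{definition}
$\log\cR^2=\log T^2(\cG,D,D')$.
\end{definition}

\begin{lemma}
This does not depend on $w$ and $w^\sharp$.
\end{lemma}

\begin{proof}
For $w_u=w+u(dB+B\delta)$ we have $\dot D=[V,D]$ with $V=\left(\begin{smallmatrix}0&-B\\0&0\end{smallmatrix}\right)$. By (H2), $\Str(Ve^{-t\Delta})=O(t)$. Apply Proposition \ref{var}. The argument for $w^\sharp$ is the same.
\end{proof}

\subsection{Hermitian systems}

\begin{definition}\label{seq}
An {\em inverse closed sequence} consists of unital Banach $*$-algebras $\cA=\cA_1\subset\cA_2\subset\cdots$ in a $C^*$-algebra $\bar\cA$, with continuous inclusions and the following property. A square matrix over some $\cA_j$ that is invertible over $\bar\cA$ is invertible over some $\cA_{j'}$. A trace on the sequence is a trace on the union that is continuous on each $\cA_j$.
\end{definition}

A single inverse closed Banach $*$-subalgebra gives a constant sequence, since its matrix algebras are inverse closed as well [Sc].

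A {\em Hermitian system} carries a smooth, positive, nondegenerate $\cA$-valued inner product $\mu$, and $\nabla'$ is the $\mu$-adjoint of $\nabla$. We take for $w^\sharp$ the image of $w$ under $\mu$, so that $D'=D^*$. A faithful representation of $\bar\cA$ turns $\Delta$ into a nonnegative selfadjoint operator on a Hilbert space.

\begin{prop}\label{gap}
Let $(\cG,D,D^*)$ be a bicomplex over an inverse closed sequence.

(i) If it is acyclic, then $\Delta$ has a positive lower bound.

(ii) If $\Delta$ has a positive lower bound, then $e^{-t\Delta}$ decays exponentially in $\cS$ over some $\cA_j$.

(iii) If the trace is Hermitian, that is $\tr x^*=\overline{\tr x}$, then $\Lambda\subset i\R$ for every $\cA_j$, and $\log T_\zeta^2$ is real when (ii) applies.
\end{prop}

\begin{proof}
(i) The contraction $\kappa\in D^*f_1(\Delta)+\cS$ is bounded, by the spectral theorem. From $\|y\|^2=\langle\kappa y,D^*y\rangle+\langle\kappa Dy,y\rangle$ we obtain
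\begin{equation}\label{lower}
\Delta\ge(2\|\kappa\|)^{-2}.
\end{equation}

(ii) Let $K=e^{-\Delta}$ and $|z|\le1$. The matrix $1-zK$ is invertible over $\bar\cA$. Split off a finite block so large that the complementary block is close to $1$. The Schur complement is a finite matrix over $\cA$ that is invertible over $\bar\cA$. So $1-zK$ is invertible in $1+\cS$ over some $\cA_j$. By openness and compactness, one $j$ serves for all $z$ in a slightly larger disc. Cauchy's estimates now show that $K^m$ decays exponentially.

(iii) Let $p$ be an idempotent matrix over $\cA_j$. Then $q=pp^*(1+(p-p^*)(p^*-p))^{-1}$ is a selfadjoint idempotent over some $\cA_{j'}$, with $pq=q$ and $qp=p$. Hence $\tr p=\tr q\in\R$. The heat traces are real because $e^{-t\Delta}$ is selfadjoint.
\end{proof}

Thus $\log\cR_\zeta^2$ is defined for every Hermitian system. For a Hermitian trace it is the real part of $\log\cR^2$, and it is linear in the trace. In particular it does not depend on $w$.

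\begin{prop}\label{compare}
(i) For $\cA=\C$ we have $\cR_\zeta=T_{an}/T_{Reid}$.

(ii) For a finite von Neumann algebra and closed $M$, $\cR_\zeta$ is the relative torsion of {\rm[BFK1]}.
\end{prop}

\begin{proof}
(i) Compose $w$ on both sides with the harmonic projections. This does not change its homotopy class. The cone becomes the orthogonal sum of three complexes: the nonharmonic part of $\Omega$, the shifted nonharmonic part of $C$, and the cone of the inverse de Rham isomorphism. Their torsions are $T_{an}$, $T_{comb}^{-1}$ and $T_{met}^{-1}$, and $T_{Reid}=T_{comb}T_{met}$.

(ii) Choose $w$ with $\Int\circ w=1$, and let $H_s$ be the Sobolev completion of $\Omega$ for large $s$. By [BFK1, Proposition 1.15], the torsion of cones is multiplicative for a composition of trace class cohomology isomorphisms whose source has finite type. The cones of the identity and of $H_s\to H_0$ have torsion $1$ [BFK1, Lemma 1.13, Proposition 2.3]. Applying this to $C\to H_s\to C$ and to $C\to H_s\to H_0$, we find that the cones of $\Int:H_s\to C$ and $w:C\to H_0$ have inverse torsions. The first torsion is the relative torsion of [BFK1]. Our grading of the second cone differs from theirs by one, which inverts its torsion.
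\end{proof}

We shall use the classical theorem for the trivial line bundle:
\begin{equation}\label{CM}
\log T_{an}-\log T_{Reid}=\tfrac14\,\chi(\partial M)\log2 .
\end{equation}
It is due to Cheeger [Ch] and M\"uller [M\"u] for closed manifolds, and to L\"uck [L\"u] and Vishik [Vi] for product-like boundaries. It is stated in our conventions in [BFK3, Theorem 3.1].

\section{Anomalies for the relative torsion}

Let $\Phi(M,\cE)\in\D$ be the left side of \eqref{formula} minus the right side. We show that $\Phi$ is invariant under deformations of the data.

\begin{lemma}\label{index}
Let $v$ be an endomorphism of $\cE$ that is constant along the collar near $\partial M$. Then
\[
\lim_{t\to0}\Str(ve^{-t\Delta_\Omega})=\int_M\tr(v)\,\hat e .
\]
\end{lemma}

\begin{proof}
We follow Patodi's argument [Pa]. Let $\varepsilon_i$ and $\iota_i$ be exterior and interior multiplication in an orthonormal frame. Filter the endomorphisms of the exterior algebra by their degree in these generators. The supertrace vanishes in filtration less than $2n$.

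In a $\nabla$-flat frame, with $\Delta_0$ the Hodge Laplacian on scalar forms,
\[
\Delta_\Omega=\Delta_0-\sum\omega(e_i)\nabla_{e_i}-\sum\varepsilon_j\iota_i(\nabla_{e_j}\omega)(e_i).
\]
So $\Delta_\Omega$ is the Bochner Laplacian of $\nabla+\omega/2$ plus $W+Z$. Here $W$ is the usual Weitzenb\"ock term, of filtration $4$. The term $Z$ and the curvature of the connection have filtration at most $2$.

The coefficient of $t^{j-n/2}$ on the diagonal is a universal noncommutative polynomial in the curvatures, in $W+Z$, and in their covariant derivatives. It is homogeneous of order $2j$, where each of these tensors has order $2$ and each derivative has order $1$ [Gi]. Modulo filtration less than $4j$, it therefore agrees with the coefficient for the trivial system. By the local Gauss--Bonnet theorem, the supertrace over the exterior algebra tends to $e(M,g)\,\mathrm{id}_\cE$.

Near a boundary component $Y$ we have $\Delta_\Omega=\Delta_Y-\partial_s^2$, where $s$ is the distance to $Y$. The reflection has supertrace $2$ on the span of $1$ and $ds$, and $\int_0^\infty(4\pi t)^{-1/2}e^{-s^2/t}ds=\frac14$. So the image term contributes
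\begin{equation}\label{image}
\pm\tfrac12\Str(ve^{-t\Delta_Y})+O(t^\infty),
\end{equation}
with the sign $+$ for even and $-$ for odd extension. Apply the interior result to $Y$.
\end{proof}

\begin{prop}\label{gauge}
Let $\phi_u$ be a smooth family of automorphisms of $\cE$, constant along the collar near $\partial M$. Then $\Phi$ is constant along the family $\nabla'_u=\phi_u^{-1}\nabla'\phi_u$.
\end{prop}

\begin{proof}
Transporting $w^\sharp$, we get $D'_u=\phi_u^{-1}D'\phi_u$. Put $v=\phi_u^{-1}\dot\phi_u$. Proposition \ref{var} applies with $V=0$ and $V'=-v$. By (H2), Lemma \ref{index} and \eqref{stokes},
\[
\partial_u\log\cR^2=-\int_M\tr(v)\,\hat e+\sum_x(-1)^{\ind x}\tr v(x)=\int_Md(\tr v)\wedge\psi .
\]
On the other hand $\dot\theta=d(\tr v)$.
\end{proof}

A {\em collapse} at a level set is a smooth map $\sigma:M\to M$ that moves points along the flow lines, is the identity outside a thin collar, and projects a thinner collar onto the level set.

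\begin{cor}\label{homotopy}
Let $r:M\to M$ be smooth, homotopic to the identity, and constant along the collar near $\partial M$. Then $\Phi(M,r^*\cE)=\Phi(M,\cE)$, with $g$ and $\tau$ unchanged.
\end{cor}

\begin{proof}
For a sufficiently thin collapse $\sigma$ at $\partial M$ we have $r\sigma=r$, and $\sigma^*\cE\cong\cE$ as systems. Let $r_u$ be a smooth homotopy from the identity to $r$. Parallel transport along the tracks of $r_u\sigma$ identifies $(r_u\sigma)^*\cE$ with $\sigma^*\cE$ in two ways, one preserving $\nabla$ and the other preserving $\nabla'$. They differ by a family $\phi_u$ as in Proposition \ref{gauge}.
\end{proof}

Suppose a compact set $\cK$ has an open neighbourhood with contractible components. Cutting off a contraction and composing with a thin collapse gives a map $r$ as above that is locally constant near $\cK$. Therefore:
\begin{equation}\label{triv}
\text{without changing $\Phi$, we may assume that $\cE$ is trivial and $\nabla=\nabla'=d$ near $\cK$.}
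\end{equation}

\begin{prop}\label{metric}
$\Phi$ does not depend on the product-like metric $g$.
\end{prop}

\begin{proof}
Use a partition of unity that is constant along the collar near $\partial M$. This reduces the claim to a linear path $g_u$ with $\dot g$ supported in a small ball or half ball. By \eqref{triv} we may assume that the system is trivial near this support. There $\theta=0$, so $\int\theta\wedge\psi$ is constant.

The differentials $D$ and $D^\sharp$ do not change, while the pairing changes by an automorphism $B_u$ of the exterior bundle. Hence $D'_u=B_u^{-1}D'_0B_u$, and $V'=-B_u^{-1}\dot B_u$ is supported where the system is trivial. By Proposition \ref{var}, (H2) and (H3), $\partial_u\log\cR^2$ is $\dim\cW$ times the same derivative for the trivial line bundle. That derivative vanishes by Proposition \ref{compare}(i) and \eqref{CM}.
\end{proof}

\section{Proofs of the theorems}

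\subsection{Proof of Theorems \ref{main} and \ref{herm}}

Let $\cE_0=M\times\cW$ be the trivial system, with $\nabla=\nabla'=d$. We establish four statements.
\begin{itemize}
\item[(A)] $\Phi(M,\cE_0)=0$.
\item[(B)] Let a regular level set $Y$ divide $M$ into a lower part $M_1$ and an upper part $M_2$. If $g$ and $\cE$ are product-like near $Y$, then $\Phi(M,\cE)=\Phi(M_1,\cE)+\Phi(M_2,\cE)$.
\item[(C)] If $h$ has no critical point, then $\Phi(M,\cE)=0$.
\item[(D)] If $h$ has exactly one critical value, then $\Phi(M,\cE)=0$.
\end{itemize}

For (A), the cone is the tensor product of $\cW$ with the cone for the trivial line bundle. So (A) follows from Propositions \ref{decay} and \ref{compare}(i) together with \eqref{CM}. Statement (B) is proved in subsection 4.2.

For (C), write $M=Y\times[a,b]$. By Corollary \ref{homotopy} and Proposition \ref{metric} we may assume that $\cE$ and $g$ are products, and $\Phi$ does not depend on the length of the cylinder. Cutting the cylinder in two gives $\Phi=2\Phi$, so $\Phi=0$. Statement (D) is proved in subsection 4.3.

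Now choose regular levels separating the critical values of $h$. Pull $\cE$ back by collapses at these levels and at $\partial M$, and make $g$ product-like near them. This does not change $\Phi$. By (B), (C) and (D) we get $\Phi=0$, which is Theorem \ref{main}.

For Theorem \ref{herm}, apply Theorem \ref{main} over an algebra $\cA_j$ given by Proposition \ref{gap}. For a Hermitian trace, $\log\cR_\zeta^2$ and the right side of \eqref{formula} are real and differ by an element of $i\R$. So they are equal. Both are linear in the trace, and every trace is a complex linear combination of two Hermitian traces. The last assertion of the theorem is Proposition \ref{compare}(ii). \qed

\subsection{Cutting along a level set}

We prove (B). The integral of $\theta\wedge\psi$ is additive, so we must show that
\begin{equation}\label{glue}
\log\cR^2(M)-\log\cR^2(M_1)-\log\cR^2(M_2)=-\chi(Y)\dim\cW\log2 .
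\end{equation}

\noindent{\em The family.} Identify the collars of $Y$ in $M_1$ and $M_2$ by the distance $s$ to $Y$. Near $Y$, a form on $M_1\sqcup M_2$ is then a pair $(\alpha_1,\alpha_2)$ of forms on one collar. For $0\le u\le\pi/4$, let $\Omega_u$ consist of the forms that satisfy the usual conditions at $\partial M$ and for which, at $Y$,
\[
\alpha_1\cos u+\alpha_2\sin u\ \text{ is even},\qquad-\alpha_1\sin u+\alpha_2\cos u\ \text{ is odd}.
\]
Then $\Omega_0=\Omega(M_1)\oplus\Omega(M_2)$ and $\Omega_{\pi/4}=\Omega(M)$.

Split $C=C_1\oplus C_2$ according to the position of the critical points. Then $C_2$ is a subcomplex. Choose $w_2$ on $M_2$ with $\Int\circ w_2=1$. After pulling back by a collapse, its values vanish near $Y$ and extend by zero to $M$. The map $\Int$ is onto with acyclic kernel, and $C/C_2$ is a bounded complex of projective modules. So $w_2$ extends to a cochain map $w$ on $C$ with $\Int\circ w=1$. After pulling back by a thinner collapse, the values of $w$ lie in the subcomplex $\Omega^c$ of forms that, near $Y$, are pulled back from $Y$. Collapses do not change $\Int$.

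Let $1_2$ be the projection onto the forms on $M_2$ and onto $C_2$. Put $S_u=(1-1_2)+(\tan u)1_2$. For $u>0$ define
\[
w_u=S_uwS_u^{-1},\qquad\delta_u=S_u\delta S_u^{-1}.
\]
Since $w$ and $\delta$ are triangular, these operators are affine functions of $\tan u$. They extend smoothly to $u=0$, where they become the direct sums of the corresponding data for $M_1$ and $M_2$.

For $u>0$, the operator $S_u$ maps $\Omega^c$ isomorphically onto the subcomplex of forms in $\Omega_u$ whose two components are pulled back from $Y$ near $Y$. Both subcomplexes carry the full cohomology, as one sees by collapsing the collar symmetrically. So the cone of $w_u$ is acyclic for every $u$. The same construction on $\cE^\sharp$ completes these cones to acyclic bicomplexes.

To obtain a fixed module, let $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ act on pairs $(\alpha_1,\alpha_2)$. Let $\beta(s)$ equal $1$ near $0$ and have small support. The operator $R=e^{u\beta J}$, extended by the identity, maps $\Omega_0$ onto $\Omega_u$ and preserves the pairing. Also $R^{-1}dR=d+u\,d\beta\wedge J$. Conjugating by $R$ therefore gives a smooth family $(D_u,D_u')$, $0\le u\le\pi/4$, of acyclic bicomplexes on a fixed module.

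\medskip
\noindent{\em The variation.} For $u>0$, on piecewise smooth forms, $D_u$ is the conjugate of a fixed operator by $R^{-1}S_u$. Hence $\dot D=[V,D]$ piecewise, where
\[
V=-\beta J+\frac{R^{-1}1_2R}{\sin u\cos u}.
\]
At $Y$ the lower left entry of $V$ is $-1+1=0$. So for $\alpha\in\Omega_0$ the second component of $V\alpha$ pulls back to zero on $Y$. Stokes' theorem then produces no boundary term against test forms in $\Omega_0^\sharp$. Thus $\dot D=[V,D]$ holds as an identity of distribution kernels.

The same formula holds for $D^\sharp$. Transposing gives $\dot D'=[V',D']$ with $V'=-V^t$, and therefore
\[
V'-V=-\frac{2\,R^{-1}1_2R}{\sin u\cos u}.
\]
It remains to find the limit of $\Str(1_2e^{-t\Delta})$ for the cone built on $\Omega_u$. For $u=0$ the limit is zero, by (H2), Lemma \ref{index} and \eqref{stokes} on $M_2$ with $v=1$. For general $u$ only the image term at $Y$ changes. The sign in \eqref{image} is replaced by the lower right entry of $e^{uJ}\operatorname{diag}(1,-1)e^{-uJ}$, which is $-\cos2u$. So the limit is
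\[
\tfrac12(1-\cos2u)\,\chi(Y)\dim\cW=\sin^2u\;\chi(Y)\dim\cW .
\]
By Proposition \ref{var},
\[
\partial_u\log T^2=-2\tan u\;\chi(Y)\dim\cW\qquad(0<u\le\pi/4).
\]
The family is smooth at $u=0$, and $\int_0^{\pi/4}2\tan u\,du=\log2$. This proves \eqref{glue}. \qed

\subsection{Exchanging a handle}

We prove (D). Let $\cK$ be the union of the stable and unstable discs of the critical points. Each component of $\cK$ consists of two discs meeting at their centres, so it has a contractible neighbourhood. By \eqref{triv} we may assume that the system is trivial near $\cK$.

Put $Y=\partial_-M$ and $\Sigma=Y\cap\cK$. The flow and the function $h$ identify $M\setminus\cK$ with $(Y\setminus\Sigma)\times[a,b]$. Choose open sets $\Sigma\subset Y_1\Subset Y_2\Subset Y_3\subset Y$, and put
\[
\cN_i=\cK\cup\big((Y_i\setminus\Sigma)\times[a,b]\big).
\]
These are neighbourhoods of $\cK$. We take $Y_3$ so small that the system is trivial on $\cN_3$.

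Let $M'=Y\times[a,b]$. The set $O=(Y\setminus\bar Y_1)\times[a,b]$ lies in both $M$ and $M'$. Give $M'$ a product-like metric that equals $g$ on $O$. Let $\cE'$ be the system on $M'$ that equals $\cE$ on $O$ and is trivial on $Y_3\times[a,b]$. We claim that
\begin{equation}\label{exch}
\log\cR^2(M,\cE)+\log\cR^2(M',\cE_0)=\log\cR^2(M,\cE_0)+\log\cR^2(M',\cE').
\end{equation}
The forms $\theta$ of $\cE$ and $\cE'$ are supported in $O$ and agree there. So \eqref{exch} implies the same identity for $\Phi$. Three of its four terms vanish by (A) and (C), and (D) follows.

To prove \eqref{exch}, note that $\delta=0$ on $M$ and that $C=0$ on $M'$. For both systems on $M$, define $w$ and $w^\sharp$ by multiplication with the same Thom forms of the stable discs. We take these forms supported in $\cN_2$ and constant along the collar of $\partial_+M$.

Consider the cone of $(M,\cE)\sqcup(M',\cE_0)$. Regard the two copies of $\cU=(Y_3\setminus\bar Y_1)\times[a,b]$ as one set carrying the trivial bundle $\cW\otimes\C^2$, and let $J$ act on $\C^2$ as before. Choose $\beta\in C^\infty(Y)$ equal to $0$ on $Y_2$ and to $1$ outside a compact subset of $Y_3$. Let $\varepsilon$ be exterior multiplication by $d\beta$, and put
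\[
D_u=D+u\varepsilon J,\qquad D_u^\sharp=D^\sharp+u\varepsilon J,\qquad0\le u\le\pi/2 .
\]

On $\cU$ let $H$ be integration along the flow lines, $H\alpha=\int_a^h\iota_{\partial/\partial h}\alpha\,dh$. It preserves oddness at $h=a$ and evenness at $h=b$. It satisfies $[d,H]=1$ and $H\varepsilon=-\varepsilon H$. The operator $V=\varepsilon HJ$, extended by zero, has degree zero, and
\[
[V,d]=\varepsilon J,\qquad V^2=V\varepsilon=\varepsilon V=0,\qquad Vw=0 .
\]
Therefore $D_u=(1+uV)D(1+uV)^{-1}$ and $\dot D=[V,D_u]$. The same holds for $D_u^\sharp$. So we have a smooth family of acyclic bicomplexes, and Proposition \ref{var} applies with $V$ and $V'=-V^t$.

Both $V$ and $V'$ are tensor products of a scalar operator with $J$. They commute with $\beta$, and their kernels have compact support in $\cU\times\cU$. By (H3), on this support the kernel of $e^{-t\Delta_\Omega}$ equals
\[
e^{-u\beta J}(p_t\otimes1)e^{u\beta J}+O(t^\infty),
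\]
where $p_t$ is the heat kernel on scalar forms on $M'$. Since $J$ has trace zero, (H2) gives $\Str((V'-V)e^{-t\Delta})=O(t)$. Hence the torsion does not depend on $u$.

For $u=0$ the torsion is the left side of \eqref{exch}. For $u=\pi/2$ define an operator $\Xi$ as follows. It is the identity on $C$ and on $\cN_2\sqcup(Y_2\times[a,b])$. It is $e^{\pi\beta J/2}$ on $\cU$. Where $\beta=1$ it is the exchange $(\alpha,\alpha')\mapsto(-\alpha',\alpha)$. These prescriptions agree on overlaps. The operator $\Xi$ preserves the pairings, and it carries $D_{\pi/2}$ and $D^\sharp_{\pi/2}$ to the differentials of $(M,\cE_0)\sqcup(M',\cE')$. This proves \eqref{exch}. \qed

\subsection{Proof of Theorem \ref{deloc}}

\noindent{\em The algebras.} We need an inverse closed sequence in $C_r^*\Gamma$ that contains $\C\Gamma$ and on which $\tr_\fc$ is continuous.

For a word hyperbolic group, Puschnigg [Pu] constructs a Banach algebra $\C\Gamma\subset\mathcal P\subset C_r^*\Gamma$ that is closed under the holomorphic calculus and to which every $\tr_\fc$ extends as a continuous trace. In case (i) we take $\mathcal P\cap\mathcal P^*$.

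In cases (ii) and (iii), put
\[
\|x\|_\lambda=\sup_\phi\|e^{\lambda\phi}xe^{-\lambda\phi}\|_{\ell^2\Gamma\to\ell^2\Gamma},
\]
where $\phi$ runs over the bounded real functions on $\Gamma$ with $|\phi(\gamma\gamma')-\phi(\gamma')|\le|\gamma|$. Let $\cA_j$ be the completion of $\C\Gamma$ for $\|\cdot\|_{1/j}$. The coefficients of $x$ satisfy $|x_\gamma|\le e^{-\lambda|\gamma|}\|x\|_\lambda$. Since $v_\fc$ is subexponential, $\tr_\fc$ is continuous on each $\cA_j$. The three lines theorem gives $\|x\|_{s\lambda}\le\|x\|_0^{1-s}\|x\|_\lambda^s$ for $0\le s\le1$, also for matrices. If $x$ is invertible over $C_r^*\Gamma$, then $y=1-x^*x/\|x\|_0^2$ has $\|y\|_0<1$. So $\sum y^m$ converges over some $\cA_j$, and the sequence is inverse closed.

Let $\cE$ be the tensor product of $F$ with the flat bundle with fibre $\cA$ associated to the covering. Its heat operators are those of $\tilde M$, and their traces are the numbers $\Tr_\fc$. Indeed, the heat kernels are already defined over $\ell^1(\Gamma,e^{B|\gamma|})$ for every $B>0$, and for large $B$ this algebra maps continuously to $\cA$. Since $\tr_\fc1=0$, we have $\theta=0$ and $\dim\cW=0$, and all local heat coefficients have trace zero. The same holds for the two Hermitian parts of $\tr_\fc$.

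\medskip
\noindent{\em Cases (i) and (ii).} By Proposition \ref{gap}(ii), the de Rham complex is contractible over some $\cA_j$. Hence so is $C$, and $w=0$ is an inverse of $\Int$. The Laplacian of its cone is $\Delta^{an}\oplus\Delta^{comb}$, and its heat operator decays exponentially over a possibly larger $\cA_j$. So both integrals converge. The shift of $C$ changes its contribution by a sign and by the term $\Str_\fc e^{-t\Delta^{comb}}$. This term is independent of $t$ and vanishes at $t=0$. Theorem \ref{herm} gives
\[
2\log T_\fc^{an}-2\log T_\fc^{comb}=\log\cR_\zeta^2=0 .
\]

\medskip
\noindent{\em Case (iii).} The de Rham theorem of subsection 2.1 also holds with fibre $F\otimes\C\Gamma$. So we may choose $w$ with compactly supported values on $\tilde M$. For $0\le\epsilon\le1$, let $D_\epsilon$ and $\Delta_\epsilon$ belong to the cone of $\epsilon w$. Put
\[
\Theta_\epsilon(t)=\Str_\fc(Ne^{-t\Delta_\epsilon}).
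\]
For $\epsilon>0$ we have $D_\epsilon=G_\epsilon D_1G_\epsilon^{-1}$ with $G_\epsilon=\operatorname{diag}(1,\epsilon^{-1})$. In Proposition \ref{var}, $V'-V$ is a multiple of the projection onto $C$, whose supertrace is a multiple of $\dim\cW=0$. So the torsion does not depend on $\epsilon$, and it vanishes by Theorem \ref{main}. Proposition \ref{gap}, applied to the Hermitian parts of $\tr_\fc$, gives
\begin{equation}\label{eps}
\int_0^\infty\Theta_\epsilon(t)\,\frac{dt}t=0\qquad(\epsilon>0).
\end{equation}
The assertion is the same identity for $\epsilon=0$. For fixed $t$, $\Theta_\epsilon(t)$ is continuous in $\epsilon$. By (H2) and (H3), $\Theta_\epsilon(t)=O(t)$ as $t\to0$, uniformly in $\epsilon$. It remains to dominate $\Theta_\epsilon$ for $t\ge1$. Below, $B$ denotes various constants independent of $\epsilon$, $t$ and $\gamma$.

Let $\mathcal D_\epsilon=D_\epsilon+D_\epsilon^*$, and let $n_\epsilon(s)$ be the $\Gamma$-dimension of the spectral subspace of $|\mathcal D_\epsilon|$ for $[0,s]$. Since $\|\mathcal D_\epsilon-\mathcal D_0\|\le B\epsilon$, we have $n_\epsilon(s)\le n_0(s+B\epsilon)$. The contraction $G_\epsilon\kappa G_\epsilon^{-1}$ has norm at most $B/\epsilon$. So $n_\epsilon(s)=0$ for $s<\epsilon/B$, by \eqref{lower}. Together these give $n_\epsilon(s)\le n_0(Bs)$ for all $s$.

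The spectral density functions of $\Delta^{an}$ and $\Delta^{comb}$ agree near zero up to dilation [GS], [BFKM]. So the hypothesis on $\Delta^{an}$ also holds for $\Delta^{comb}$, and we obtain $\Tr_\Gamma e^{-t\Delta_\epsilon}\le Bt^{-\alpha}$. Let $K(t)$ be any one of the homogeneous components of $e^{-t\Delta_\epsilon}$. The Cauchy--Schwarz inequality for Hilbert--Schmidt norms gives
\begin{equation}\label{b1}
|K(t)_\gamma|\le\Tr_\Gamma K(t)\le Bt^{-\alpha}.
\end{equation}

For an off-diagonal bound we use Davies' method [Da]. Let $\phi$ be a bounded smooth function on $\tilde M$ with $|d\phi|\le1$, acting on $C$ through its values at the critical points. Let $0\le\lambda\le1$. Since $w$ and $\delta$ have finite propagation,
\[
\|e^{\lambda\phi}\mathcal D_\epsilon e^{-\lambda\phi}-\mathcal D_\epsilon\|\le B\lambda .
\]
Hence the real part of $e^{\lambda\phi}\Delta_\epsilon e^{-\lambda\phi}$ is at least $-B\lambda^2$, and $\|e^{\lambda\phi}K(t)e^{-\lambda\phi}\|\le e^{B\lambda^2t}$.

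By (H1) over the weighted $\ell^1$ algebras, $e^{\lambda\phi}K(\frac12)e^{-\lambda\phi}$ has uniformly bounded Hilbert--Schmidt norm after restriction, on either side, to a translate of $\mathcal F$. Write $K(t)=K(\frac12)K(t-1)K(\frac12)$. Take $\lambda=t^{-1/2}$, and let $\phi$ be a smoothed and truncated distance from $\mathcal F$. We get
\begin{equation}\label{b2}
|K(t)_\gamma|\le B\exp\big(-|\gamma|/(B\sqrt t)\big).
\end{equation}

Fix $\eta>0$ with $\nu(\frac12+\eta)<\alpha$. Sum \eqref{b1} over the $\gamma\in\fc$ with $|\gamma|\le t^{1/2+\eta}$, and sum \eqref{b2} over the remaining ones. This yields
\[
|\Theta_\epsilon(t)|\le Bt^{\nu(1/2+\eta)-\alpha}\qquad(t\ge1,\ 0\le\epsilon\le1).
\]
For $\epsilon=0$ the same bound holds for the analytic and combinatorial blocks separately, so both integrals converge. Dominated convergence in \eqref{eps} completes the proof. \qed

\section*{Bibliography}
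\small
\begin{description}
\item[{[BGV]}] N. Berline, E. Getzler, M. Vergne: {\em Heat kernels and Dirac operators}, Springer, 1992.
\item[{[BZ]}] J.-M. Bismut, W. Zhang: An extension of a theorem by Cheeger and M\"uller, Ast\'erisque 205 (1992).
\item[{[BCFM]}] M. Braverman, A. Carey, M. Farber, V. Mathai: $L^2$ torsion without the determinant class condition and extended $L^2$ cohomology, arXiv:math/0406222.
\item[{[BL]}] J. Br\"uning, M. Lesch: On the $\eta$-invariant of certain nonlocal boundary value problems, Duke Math. J. 96 (1999).
\item[{[BM]}] J. Br\"uning, X. Ma: On the gluing formula for the analytic torsion, Math. Z. 273 (2013).
\item[{[BFK1]}] D. Burghelea, L. Friedlander, T. Kappeler: Relative torsion for representations in finite type Hilbert modules, arXiv:dg-ga/9711018.
\item[{[BFK2]}] D. Burghelea, L. Friedlander, T. Kappeler: Relative torsion, Commun. Contemp. Math. 3 (2001); arXiv:math/9909186.
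\item[{[BFK3]}] D. Burghelea, L. Friedlander, T. Kappeler: Torsions for manifolds with boundary and glueing formulas, Math. Nachr. 208 (1999); arXiv:dg-ga/9510010.
\item[{[BFKM]}] D. Burghelea, L. Friedlander, T. Kappeler, P. McDonald: Analytic and Reidemeister torsion for representations in finite type Hilbert modules, GAFA 6 (1996).
\item[{[BH]}] D. Burghelea, S. Haller: Complex-valued Ray--Singer torsion, J. Funct. Anal. 248 (2007).
\item[{[CM]}] S. Cappell, E. Miller: Complex valued analytic torsion for flat bundles and for holomorphic bundles with $(1,1)$ connections, arXiv:0810.4833.
\item[{[CMM]}] A. Carey, V. Mathai, A. Mishchenko: On analytic torsion over $C^*$-algebras, Banach Center Publ. 49 (1999).
\item[{[Ch]}] J. Cheeger: Analytic torsion and the heat equation, Ann. of Math. 109 (1979).
\item[{[Da]}] E. B. Davies: {\em Heat kernels and spectral theory}, Cambridge University Press, 1989.
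\item[{[Gi]}] P. Gilkey: {\em Invariance theory, the heat equation and the Atiyah--Singer index theorem}, Publish or Perish, 1984.
\item[{[GS]}] M. Gromov, M. Shubin: Von Neumann spectra near zero, GAFA 1 (1991).
\item[{[HSk]}] P. de la Harpe, G. Skandalis: D\'eterminant associ\'e \`a une trace sur une alg\`ebre de Banach, Ann. Inst. Fourier 34 (1984).
\item[{[HS]}] P. Hochs, H. Saratchandran: Equivariant analytic torsion for proper actions, arXiv:2205.04117.
\item[{[Le]}] M. Lesch: A gluing formula for the analytic torsion on singular spaces, arXiv:1203.2793.
\item[{[Lo]}] J. Lott: Delocalized $L^2$-invariants, J. Funct. Anal. 169 (1999).
\item[{[L\"u]}] W. L\"uck: Analytic and topological torsion for manifolds with boundary and symmetry, J. Diff. Geom. 37 (1993).
\item[{[MQ]}] V. Mathai, D. Quillen: Superconnections, Thom classes, and equivariant differential forms, Topology 25 (1986).
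\item[{[Mi]}] R. Mickler: A Cheeger--M\"uller theorem for flat superconnections, arXiv:2611.11773.
\item[{[M\"u]}] W. M\"uller: Analytic torsion and R-torsion of Riemannian manifolds, Adv. Math. 28 (1978).
\item[{[Op]}] OpenAI: The $\ell^1$-Bass conjecture for discrete groups, preprint, 2026.
\item[{[Pa]}] V. K. Patodi: Curvature and the eigenforms of the Laplace operator, J. Diff. Geom. 5 (1971).
\item[{[PY]}] M. Puchol, J. Yan: Generalized Morse functions, excision and higher torsions, preprint.
\item[{[Pu]}] M. Puschnigg: New holomorphically closed subalgebras of $C^*$-algebras of hyperbolic groups, GAFA 20 (2010).
\item[{[Sc]}] L. Schweitzer: A short proof that $M_n(A)$ is local if $A$ is local and Fr\'echet, Internat. J. Math. 3 (1992).
\item[{[Su]}] G. Su: Delocalized $L^2$-analytic torsion and Morse functions, Bull. London Math. Soc. 39 (2007).
\item[{[SZ]}] G. Su, W. Zhang: A Cheeger--M\"uller theorem for symmetric bilinear torsions, Chinese Ann. Math. B 29 (2008).
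\item[{[Vi]}] S. Vishik: Generalized Ray--Singer conjecture I. A manifold with a smooth boundary, Comm. Math. Phys. 167 (1995).
\item[{[Wa]}] B. Wa{\ss}ermann: An $L^2$-Cheeger M\"uller theorem on compact manifolds-with-boundary, arXiv:2004.08367.
\item[{[Zh]}] W. Zhang: An extended Cheeger--M\"uller theorem for covering spaces, Topology 44 (2005).
\end{description}

\end{document}
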